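\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\title{Recovering Frobenius Algebras\\
from Bi-Hamiltonian Coupled KdV Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma and Pavlov obtained local bi-Hamiltonian coupled KdV systems from
commutative associative algebras. We prove a converse. Let
$u_t=\Lambda u_{xxx}+B(u,u_x)$ be an indecomposable system with any number
of components and any invertible matrix $\Lambda$. Suppose that no linear
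combination of its equations is linear, or that $\Lambda$ commutes with the
multiplication $B$. Then the system starts a local bi-Hamiltonian hierarchy
if and only if it is a KdV equation over a commutative Frobenius algebra,
possibly without unit. The two operators may have any orders and any smooth
coefficients. In particular, no indecomposable non-associative Jordan KdV
system has such a hierarchy. For algebras with unit we also determine all
local Hamiltonian operators.
\end{abstract}

\section{Introduction}

A pair of compatible Hamiltonian operators explains why an evolution
equation has infinitely many commuting flows \cite{Magri,Olver}. Ma and
Pavlov \cite{MP} built such pairs by extending scalar operators with the
structure constants of a commutative associative algebra, and they obtained
local bi-Hamiltonian coupled KdV systems. They ended by asking whether
further bi-Hamiltonian hierarchies occur among the other known coupled KdV
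systems, such as the Jordan KdV systems \cite{Svinolupov,GK}. To settle a
question of this kind one has to control Hamiltonian operators of all orders.

Let $u(x,t)$ take values in $V=\R^N$, and let $\p$ be the total
$x$-derivative. A local operator is a matrix differential operator whose
coefficients are smooth functions of $u$ and finitely many of its
$x$-derivatives, defined on a connected open set and not depending
explicitly on $x$ or $t$. A prime denotes the Gateaux derivative, a dagger
the formal adjoint, and $\langle\,,\rangle$ the pairing of $V^*$ with $V$.

\begin{defi}
A skew-symmetric local operator $P$ from $V^*$-valued to $V$-valued
functions is Hamiltonian if
\begin{equation}\label{jacobi}
\int\langle\alpha,P'[P\beta]\gamma\rangle\,dx
+\mathrm{cycle}(\alpha,\beta,\gamma)=0 .
\end{equation}
It is a Hamiltonian operator of the system $u_t=F$ if, in addition,
\begin{equation}\label{inv}
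P'[F]=F'P+PF'^{\dagger}.
\end{equation}
It is nondegenerate if $XP\neq0$ for every nonzero row $X$ of local operators.
\end{defi}

Equation (\ref{inv}) says that the flow preserves $P$. It holds whenever
$F=P\,\delta\tilde H/\delta u$ \cite{KKV}. Two operators form a Hamiltonian
pair if all their linear combinations are Hamiltonian.

\begin{defi}
The system $u_t=F$ is bi-Hamiltonian if there are a Hamiltonian pair $J,M$
of local operators, with $J$ nondegenerate, and local functionals
$\tilde H_j$ such that
\begin{equation}\label{chain}
K_j:=J\frac{\delta\tilde H_{j+1}}{\delta u}
=M\frac{\delta\tilde H_j}{\delta u}\quad(j\ge0),\qquad K_0=F,
\end{equation}
and the $K_j$ span an infinite-dimensional space.
\end{defi}

The systems to be studied are
\begin{equation}\label{sys}
u_t=F=\Lambda u_{xxx}+B(u,u_x),\qquad \det\Lambda\neq0,
\end{equation}
where $B:V\times V\to V$ is any bilinear map and the constant matrix
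$\Lambda$ need not be diagonalizable. We say that (\ref{sys})
\begin{itemize}
\item is \emph{indecomposable} if no linear change of $u$ splits it into two
independent systems;
\item is \emph{perfect} if the values of $B$ span $V$, that is, if no
nontrivial linear combination of its equations is linear;
\item has \emph{central dispersion} if
$\Lambda B(p,q)=B(\Lambda p,q)=B(p,\Lambda q)$, as happens for $\Lambda=1$;
\item is of \emph{Frobenius type} if it has central dispersion,
$B(p,q)=6\,p*q$ for a commutative associative product $*$, and $\Lambda$ and
all multiplications are self-adjoint for some nondegenerate symmetric
form~$\eta$.
\end{itemize}

Our main result, Theorem \ref{main}, is that \emph{an indecomposable system
(\ref{sys}) which is perfect or has central dispersion is bi-Hamiltonian if
and only if it is of Frobenius type}. So the algebraic conditions which are
sufficient in \cite{MP} are also necessary, and the question raised there
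has a negative answer for local structures of Jordan KdV systems.

The sufficiency is known \cite{BN,MP,SZ}. The necessity results that we know
of prescribe the shape of the operators. G\"urses and Karasu \cite{GK}
studied (\ref{sys}) with a recursion operator of a fixed second-order form,
and found associativity when $B$ is symmetric. The work of Balinskii and
Novikov \cite{BN} and its continuations \cite{SS,LSV}, the classification of
Frobenius pencils \cite{BKM}, and the recent compatibility criteria of
\cite{LOV1,LOV2} all concern sums of operators of Dubrovin--Novikov type (or
their nonlocal versions) of order at most three. Here the orders and the
shape are derived from the equation.

Section 2 reduces an arbitrary Hamiltonian pair to two homogeneous operators
with invertible leading coefficients. Section 3 bounds their orders by means
of a finite-dimensional Lie algebra. Section 4 gives the classification, a
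version for arbitrary nonlinearities, and examples. The last section
discusses what lies outside the hypotheses.

\section{Reducing Hamiltonian pairs}

We use the symbolic method \cite{GD,SW}. Consider the integral of an
expression with constant coefficients which is multilinear in $r$ vector or
covector functions. Its \emph{symbol} is obtained by writing $\xi_i$ for
$\p$ acting on the $i$-th function. It is a multilinear form on copies of $V$
and $V^*$ with values in $\R[\xi_1,\dots,\xi_r]/(\xi_1+\dots+\xi_r)$.
An argument with subscript $i$ always carries the variable $\xi_i$, wherever
it stands. Let $\Lambda_i$ act on symbols by applying $\Lambda$ or
$\Lambda^T$ to that argument, and put
\[ \Delta=\xi_1^3\Lambda_1+\dots+\xi_r^3\Lambda_r . \]

\begin{Le}\label{cancel}
{\rm(a)} For $r\ge3$ the map $\Delta$ is injective.
{\rm(b)} Let $r=3$, and let the symbol $c$ be linear in $\xi$. If
$\xi_i^kc\in\operatorname{im}\Delta$ for some $i$ and $k$, then $c=0$.
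Both statements also hold with the arguments restricted to invariant
subspaces.
\end{Le}

\begin{pf}
Over $\mathbb C$, a suitable polynomial in the commuting maps $\Lambda_i$
takes a given symbol $\sigma\ne0$ to a nonzero common eigenvector. On it
$\Delta$ acts as $\delta=\sum\lambda_i\xi_i^3$, with all $\lambda_i\neq0$.
After $\xi_r$ is eliminated, $\delta$ contains the monomial
$-3\lambda_r\xi_1\xi_2^2$. Thus $\delta\neq0$, which gives (a), and $\delta$
is not divisible by $\xi_1^2$. In (b) we may take $i=1$. If
$\xi_1^kc=\Delta\sigma$ with $\sigma\ne0$, then the cubic $\delta$ divides
$\xi_1^k$ times a nonzero linear form, which is impossible.
\end{pf}

For a polynomial operator $P$ we write $P_k$ for its part of degree $k$ in
$u,u_x,\dots$. Thus $P_0=P_0(\p)$ has constant coefficients. The principle
behind part (b) of the next lemma is taken from \cite{KKV}.

\begin{Le}\label{poly}
Let $F$ be given by (\ref{sys}).

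{\rm(a)} Every local solution $P$ of (\ref{inv}) is polynomial and is
determined by $P_0$. Every local solution $\gamma$ of
$\gamma'[F]+F'^\dagger\gamma=0$ is polynomial and is determined by its terms
of degrees $0$ and $1$.

{\rm(b)} Every skew-symmetric solution of (\ref{inv}) is Hamiltonian. Hence
the Hamiltonian operators of (\ref{sys}) form a vector space.
\end{Le}

\begin{pf}
Let $P^{(k)}$ be the $k$-th Gateaux derivative, and let $d_k$ be the total
differential order of $P^{(k)}[v_1,\dots,v_k]\beta$ in
$v_1,\dots,v_k,\beta$. Differentiating (\ref{inv}) $k\ge1$ times shows that
\[ D_tP^{(k)}+\sum_iP^{(k)}[\dots,F'v_i,\dots]-F'P^{(k)}-P^{(k)}F'^\dagger \]
is a sum of terms with one factor $F''$ and one factor $P^{(k-1)}$. Here
$D_t$ is the derivative of the coefficients along $F$. The displayed
expression therefore has order at most $d_{k-1}+1$. Its part of order
$d_k+3$ is, at each point, $\Delta$ applied to the top symbol of $P^{(k)}$,
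which has $k+2$ arguments. By Lemma \ref{cancel}(a), either $P^{(k)}=0$ or
\begin{equation}\label{drop}
d_k\le d_{k-1}-2 .
\end{equation}
So $P^{(k)}=0$ for large $k$, and $P$ is polynomial. The symbol of its lowest
nonzero part $P_k$ is killed by $\Delta$, which forces $k=0$. For $\gamma$
the symbols have $k+1$ arguments, and the same reasoning applies from $k=2$ on.

In terms of the Schouten bracket, (\ref{inv}) reads $[\![F,P]\!]=0$ and
(\ref{jacobi}) reads $[\![P,P]\!]=0$. The first equation implies
$[\![F,[\![P,P]\!]]\!]=0$. The lowest part of $[\![P,P]\!]$ then has a symbol
with at least three arguments which is killed by $\Delta$, so it vanishes.
\end{pf}

Give $\p$ weight $1$ and $u$ weight $2$. As $F$ is homogeneous, the
homogeneous components of a Hamiltonian operator $P$ of (\ref{sys}) are
again Hamiltonian operators of (\ref{sys}). If $P_0(\xi)=\sum g_n\xi^n$, the
component of weight $n$ is $g_n\p^n$ plus terms of lower order. We call a
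homogeneous operator \emph{regular} if its leading coefficient $g_n$ is
invertible. Skew-symmetry and the terms of degree $0$ in (\ref{inv}) give
\begin{equation}\label{deg0}
g_n^T=(-1)^{n+1}g_n,\qquad \Lambda g_n=g_n\Lambda^T .
\end{equation}
Let $\pi(\alpha_1,\alpha_2,p_3)$ be the symbol of
$\int\langle\alpha_1,P_1(p_3)\alpha_2\rangle dx$. For an operator of weight
$n$ it is homogeneous of degree $n-2$, and it is zero if $n<2$. Put
\[ b(\alpha_1,q_2,p_3)
=\langle\alpha_1,\ \xi_2B(p_3,q_2)+\xi_3B(q_2,p_3)\rangle , \]
which is symmetric in the last two arguments. The terms of degree $1$ in
(\ref{inv}) give the basic identity
\begin{equation}\label{basic}
\Delta\pi(\alpha_1,\alpha_2,p_3)
=b(\alpha_1,P_0(\xi_2)\alpha_2,p_3)-b(\alpha_2,P_0(\xi_1)\alpha_1,p_3).
\end{equation}

We first check that nondegeneracy can be read off at $u=0$.

\begin{Le}\label{rank}
A nondegenerate Hamiltonian operator $P$ of (\ref{sys}) has
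$\det P_0(\xi)\not\equiv0$.
\end{Le}

\begin{pf}
Let $\Psi_k$ be the space of formal pseudo-differential operators whose
coefficients are complex differential polynomials homogeneous of degree $k$.
The ring $\Psi=\prod_{k\ge0}\Psi_k$ has no zero divisors, and each element
with nonzero part in the field $\Psi_0=\mathbb C((\p^{-1}))$ is invertible.
Gaussian elimination gives invertible matrices $X,Y$ over $\Psi$ with
$\hat P=XPY=\mathrm{diag}(1_r,\Sigma)$, where $r$ is the rank of $P_0$ and
$\Sigma$ has no part of degree $0$. By (\ref{inv}),
\[ D_t\hat P=A\hat P+\hat P\bar A,\qquad
A=(D_tX+XF')X^{-1},\quad \bar A=Y^{-1}(D_tY+F'^\dagger Y). \]
In degree $0$ the matrices $A$ and $\bar A$ are conjugate to $\Lambda\p^3$
and $-\Lambda^T\p^3$, and the off-diagonal blocks of this equation show that
they are block triangular. Their lower right blocks are therefore
$\Lambda'\p^3$ and $-\Lambda''\p^3$, where $\Lambda',\Lambda''$ are matrices
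over $\Psi_0$ annihilated by the characteristic polynomial of $\Lambda$.

Suppose that $\Sigma\ne0$, with lowest part $\Sigma_k$, $k\ge1$. Then
$D_t^0\Sigma_k=\Lambda'\p^3\Sigma_k-\Sigma_k\Lambda''\p^3$, where $D_t^0$ is
the derivative along $\Lambda u_{xxx}$. Multiply on the left and right by
suitable polynomials in $\Lambda'$ and $\Lambda''$ and take an entry. We get
a nonzero $\sigma=s\p^j+\dots\in\Psi_k$ with
$D_t^0\sigma=\lambda'\p^3\sigma-\lambda''\sigma\p^3$, where
$\lambda',\lambda''$ are eigenvalues of $\Lambda$. The coefficients of
$\p^{j+3}$ and $\p^{j+2}$ give $\lambda'=\lambda''$ and $\p s=0$. This is
impossible for $k\ge1$, so $\Sigma=0$.

If $r<N$, it follows that $P$ kills a nonzero column over $\Psi$. But
differential operators with polynomial coefficients form an Ore domain, over
which the rows of $P$ are independent. Hence some matrix $Z$ over this domain
makes $ZP$ diagonal with nonzero diagonal entries, and $ZP$ kills no nonzero
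column. Thus $r=N$.
\end{pf}

The next lemma removes singular leading coefficients. It is the only step
that uses indecomposability.

\begin{Le}\label{fitting}
Let (\ref{sys}) be indecomposable, and let $P$ be one of its Hamiltonian
operators with $\det P_0\not\equiv0$. Write $P_0=\sum g_m\xi^m$, and let
$P_0^{-1}=\sum s_k\xi^k$ be the Laurent expansion at $0$. If $g_m$ is
singular, then $g_ms_k$ is nilpotent for every $k$.
\end{Le}

\begin{pf}
Put $g=g_m$, $s=s_k$ and $Q=gs$. By (\ref{deg0}), $s^T=\pm s$ and
$s\Lambda=\Lambda^Ts$. Write $\equiv$ for equality modulo the image of
$\Delta$ after $\xi_1$ and $\xi_2$ have been inverted. Identity (\ref{basic})
for the component of weight $m$ gives
\begin{equation}\label{tg}
\xi_2^m\,b(\alpha_1,g\alpha_2,p_3)-\xi_1^m\,b(\alpha_2,g\alpha_1,p_3)
\in\operatorname{im}\Delta .
\end{equation}
In (\ref{basic}) for $P$ itself, replace $\xi$ by $\varepsilon\xi$,
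substitute $\alpha_i=P_0(\varepsilon\xi_i)^{-1}q_i$ and expand in
$\varepsilon$. The substitution commutes with $\Delta$, so
\[ \xi_2^k\,b(sq_2,q_1,p_3)\equiv\xi_1^k\,b(sq_1,q_2,p_3). \]
Taking $\alpha_2=sq_2$ and $q_1=g\alpha_1$ in these two relations, we obtain
$b(\alpha_1,Qq_2,p_3)\equiv\pm(\xi_1/\xi_2)^{m+k}\,b(Q^T\alpha_1,q_2,p_3)$.
By iteration,
\begin{equation}\label{tQ}
b(\alpha_1,Q^Nq_2,p_3)\equiv
\pm(\xi_1/\xi_2)^{N(m+k)}\,b((Q^T)^N\alpha_1,q_2,p_3).
\end{equation}

Let $V=V'\oplus V''$ with $V'=\operatorname{im}Q^N$ and $V''=\ker Q^N$, and
split $V^*$ dually. In this proof primes on arguments indicate the summand.
Both summands are $\Lambda$-invariant. Since $Qg=\pm gQ^T$ and
$V'\subset\operatorname{im}g$, the map $g$ sends $V'^*$ onto $V'$ and
$V''^*$ into $V''$.

Restricting each argument of $b$ to one summand gives a \emph{block}. Say
that a polynomial $f$ kills a block if some power of $f$ times the block lies
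in $\operatorname{im}\Delta$. These $f$ form a radical ideal. If
$\{i,j,l\}=\{1,2,3\}$, a block killed by $\xi_i\xi_j$ and $\xi_i\xi_l$ is
killed by their sum $-\xi_i^2$, and it vanishes by Lemma \ref{cancel}(b).
By (\ref{tQ}), a block is killed by $\xi_i\xi_j$ whenever its covector, with
subscript $i$, and one of its vectors, with subscript $j$, belong to
different summands. There are four mixed blocks.

The blocks $b(\alpha_1',q_2'',p_3'')$ and $b(\alpha_1'',q_2',p_3')$ are
killed by $\xi_1\xi_2$ and $\xi_1\xi_3$, so they vanish.

For $b(\alpha_1'',g\alpha_2',p_3'')$, the second term in (\ref{tg}) is now
zero. So this block is killed by $\xi_2$, and it vanishes.

The block $b(\alpha_1',g\alpha_2',p_3'')$ is killed by $\xi_1\xi_3$. The
block $b(\alpha_2',g\alpha_1',p_3'')$ is killed by $\xi_2\xi_3$, and by
(\ref{tg}) so is the former. Hence it vanishes too.

The system therefore splits along $V'\oplus V''$. As $g$ is singular,
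$V'\ne V$. Thus $V'=0$.
\end{pf}

\begin{thm}\label{reduce}
An indecomposable bi-Hamiltonian system (\ref{sys}) has regular Hamiltonian
operators of two different weights.
\end{thm}

\begin{pf}
Suppose that there is an $n$ such that no operator of weight other than $n$
is regular. For any Hamiltonian operator $P$ of (\ref{sys}) with
$\det P_0\not\equiv0$, Lemma \ref{fitting} gives
\[ \xi\frac{d}{d\xi}\log\det P_0-nN
=\sum_{m,k}(m-n)\tr(g_ms_k)\,\xi^{m+k}=0 . \]
So $\det P_0$ is always a constant multiple of $\xi^{nN}$. Apply this to $J$
and to all $M-\mu J$, $\mu\in\R$. By Lemma \ref{rank} the matrix
$\Phi_0=M_0J_0^{-1}$ is defined, and its characteristic polynomial does not
depend on $\xi$. Hence the algebra $\R[\Phi_0]$ has finite dimension.

By (\ref{chain}) the $\tilde H_j$ are in involution and so are conserved
\cite{Olver}. Lemma \ref{poly}(a) applies to their gradients
$\gamma_j=\ell_j+S_j(\p)u+\cdots$, where $\ell_j\in V^*$. The linear terms of
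(\ref{chain}) show that
\[ J_0S_{j+1}-\Phi_0J_0S_j\in\mathcal E , \]
where $\mathcal E$ is the finite-dimensional space of symbols of the maps
$u\mapsto M_1(u)\ell-J_1(u)\bar\ell$, $\ \ell,\bar\ell\in V^*$. All $J_0S_j$
thus lie in the span of $\R[\Phi_0](\mathcal E+\R J_0S_0)$, which has finite
dimension. Since $\gamma_j$ is determined linearly by $(\ell_j,S_j)$, the
$K_j=M\gamma_j$ span a finite-dimensional space. This is a contradiction.
\end{pf}

\section{Bounding the order of Hamiltonian operators}

The following theorem concerns a single operator. Given the order, the
algebra in part (b) is the one found by Balinskii and Novikov \cite{BN}.
The main point is part (c).

\begin{thm}\label{order}
Let $P$ be a regular Hamiltonian operator of (\ref{sys}), of weight $n\ge2$
and with leading coefficient $g$.

{\rm(a)} If $n=2$, then $B=0$.

{\rm(b)} If $n=3$, then $V$ has a commutative associative product
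$p\cdot q$ whose multiplications are self-adjoint for $\eta=g^{-1}$, and
\begin{equation}\label{three}
P=(\p^3+4u\cdot\p+2u_x\cdot)\,g,\qquad
B(p,q)=4\,p\cdot\Lambda q+2\,q\cdot\Lambda p .
\end{equation}

{\rm(c)} If $n\ge4$, then the system is not perfect.
\end{thm}

\begin{pf}
We attach a Lie algebra to $P$, in the same way as one attaches a Lie algebra
to a point of a Poisson manifold \cite{Weinstein}. Define a skew-symmetric
bidifferential operation on $V^*$-valued functions of $x$ by
\[ \int\langle\alpha,P_1(v)\beta\rangle\,dx
=\int\langle[\alpha,\beta],v\rangle\,dx \]
for compactly supported $v$. It is homogeneous of order $n-2$ and has symbol
$\pi$. The part of degree $0$ of (\ref{jacobi}) is
$\int\langle[\alpha,\beta],P_0\gamma\rangle dx+\mathrm{cycle}=0$, that is,
\begin{equation}\label{cocycle}
\xi_3^n\,\pi(\alpha_1,\alpha_2,g\alpha_3)+\mathrm{cycle}(1,2,3)=0 .
\end{equation}
The part of degree $1$ is
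\[ \int\Bigl(\langle[[\alpha,\beta],\gamma],u\rangle
+\langle\alpha,P_2'[P_0\gamma]\beta\rangle\Bigr)dx
+\mathrm{cycle}(\alpha,\beta,\gamma)=0 . \]
By locality, each integral identity holds as soon as one of its arguments has
compact support. Let $\g=\ker P_0$ be the space of $V^*$-valued polynomials
in $x$ of degree less than $n$. The first identity, with
$\alpha,\beta\in\g$, shows that $[\g,\g]\subset\g$. The second, with
$\alpha,\beta,\gamma\in\g$, is the Jacobi identity. So $\g$ is a graded Lie
algebra,
\[ \g=\g_{2-n}\oplus\dots\oplus\g_0\oplus\g_1,\qquad \g_j=V^*x^{\,n-2+j}. \]
The operator $\p$ is a derivation, and it maps $\g_j$ bijectively onto
$\g_{j-1}$ for $3-n\le j\le1$.

\smallskip
(a) The polynomials $\xi_1^2,\xi_2^2,\xi_3^2$ are linearly independent, so
(\ref{cocycle}) gives $\pi=0$. By (\ref{basic}) the linear symbol $b$ is
divisible by $\xi_1^2$. Hence $B=0$.

\smallskip
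(b) Identify $V^*$ with $V$ by the symmetric matrix $g$, and eliminate
$\xi_3$ in (\ref{cocycle}). The coefficient of $\xi_1^2\xi_2^2$ shows that
$\pi=2(\xi_2-\xi_1)\theta$ for a constant trilinear form $\theta$. It is
symmetric in its first two arguments because $P$ is skew-symmetric, and
setting $\xi_3=0$ in (\ref{cocycle}) shows that it is cyclically symmetric.
Define the product by $\eta(p\cdot q,r)=\theta(p,q,r)$. Then $P$ is as
stated, and $[\alpha,\beta]=2(\alpha\cdot\beta_x-\alpha_x\cdot\beta)$. The
Jacobi identity for $p,qx,rx\in\g$ reads $(p\cdot q)\cdot r=(p\cdot r)\cdot q$,
so the product is associative. Finally, (\ref{basic}) modulo $\xi_1^2$ gives
\[ b=2\bigl((2\Lambda_2+\Lambda_3)\xi_2+(\Lambda_2+2\Lambda_3)\xi_3\bigr)\theta, \]
which is the formula for $B$.

\smallskip
(c) We first prove that $\g$ is solvable. The standard facts on Lie algebras
used below can be found in \cite{Jacobson}. The radical $\rad$ is stable
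under all derivations, so it is graded and $\p$-invariant. In the semisimple
algebra $\s=\g/\rad$ the Killing form pairs $\s_j$ with $\s_{-j}$. Thus
$\s=\s_{-1}\oplus\s_0\oplus\s_1$ and $\dim\s_1=\dim\s_{-1}$. The maps
$\s_1\to\s_0\to\s_{-1}$ induced by $\p$ are onto, hence bijective. It follows
that
\[ \p\rad_1=\rad_0,\qquad \p\rad_0=\rad_{-1}. \]
A derivation maps the radical into the nilradical. So $\ad y$ is nilpotent
for $y\in\rad_0$, and $e^{\ad y}$ has determinant $1$ on each $\g_j$.

Fix bases and consider the polynomial
\[ \varphi(z)=\det\bigl(\p+\ad z:\ \g_{-1}\to\g_{-2}\bigr),
\qquad z\in\rad_{-1}. \]
Because $n\ge4$, both spaces have dimension $N$ and $\varphi(0)\ne0$. For
$y\in\rad_0$ we have
\[ e^{\ad y}\,\p\,e^{-\ad y}=\p+\ad z(y),\qquad
z(y)=-\p y-\tfrac12[y,\p y]-\cdots\in\rad_{-1}, \]
so $\varphi(z(y))=\varphi(0)$. By the inverse function theorem the points
$z(y)$ fill a neighbourhood of $0$ in $\rad_{-1}$. Therefore $\varphi$ is a
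nonzero constant.

A completely reducible group of automorphisms preserves some Levi subalgebra
\cite{Mostow}. Applying this to the dilations defined by the grading, we may
regard $\s$ as a graded subalgebra of $\g$. The $\rad$-component of
$\p|_{\s}$ is a $1$-cocycle of degree $-1$. By Whitehead's lemma there is
$z\in\rad_{-1}$ such that $\p+\ad z$ preserves $\s$. This map sends $\s_{-1}$
into $\s_{-2}=0$, while $\varphi(z)\ne0$. Hence $\s_{-1}=0$, and so $\s=0$.

The nilradical of the solvable algebra $\g$ consists of all ad-nilpotent
elements. It contains $\p\g=\bigoplus_{j\le0}\g_j$, and it contains $\g_1$
for reasons of degree. So $\g$ is nilpotent. If $\g_0\subset[\g,\g]$, then
applying $\p$ gives $\g=\g_1+[\g,\g]$. A nilpotent algebra with this property
is generated by $\g_1$, which is absurd. Thus $\g_0\not\subset[\g,\g]$.

It remains to translate this back. There is a nonzero $\ell\in V^*$ such that
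$\langle\p^{n-2}[\alpha,\beta],g\ell\rangle$ vanishes at $x=0$ for all
$\alpha,\beta\in\g$. In symbols,
\[ \xi_3^{n-2}\pi(\alpha_1,\alpha_2,g\ell_3)=\xi_1^nf_1+\xi_2^nf_2 \]
with $f_1,f_2$ of degree $n-4$. Now (\ref{cocycle}) becomes
\[ \xi_1^n\bigl(\xi_3^2f_1+\pi(\alpha_2,\ell_3,g\alpha_1)\bigr)
+\xi_2^n\bigl(\xi_3^2f_2+\pi(\ell_3,\alpha_1,g\alpha_2)\bigr)=0 . \]
Both parentheses have degree $n-2<n$, so both vanish. After relabelling,
$\pi(\ell_1,\alpha_2,p_3)$ is divisible by $\xi_1^2$ for all $\alpha$ and $p$.
So is $(\Delta\pi)(\ell_1,\alpha_2,p_3)$, because $\Lambda_1$ comes with the
factor $\xi_1^3$. By (\ref{basic}) the same holds for the linear symbol
$b(\ell_1,g\alpha_2,p_3)$, which is therefore zero. Hence $\ell$ annihilates
all values of $B$.
\end{pf}

For a perfect system, then, a regular Hamiltonian operator is a constant
matrix, a constant matrix times $\p$, or the operator in (\ref{three}). In the
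last case $V\cdot V=V$, so the algebra has a unit by Nakayama's lemma, and $P$
is an extension of scalar operators in the sense of \cite[Theorem 2.1]{MP}.

\section{Classifying bi-Hamiltonian coupled KdV systems}

When the dispersion is central we can also treat systems that are not perfect
and operators that are not regular.

\begin{Le}\label{central}
Let (\ref{sys}) have central dispersion, and let $P$ be one of its Hamiltonian
operators, homogeneous of weight $n$ with leading coefficient $g$.

{\rm(a)} If $P$ is regular and $n\ge1$, then $B$ is symmetric.

{\rm(b)} Let $B(p,q)=6\,p*q$ be symmetric, and put $\rho(p)q=p*q$. Then
\[ \begin{array}{ll}
\rho(p)g=0 & \text{if } n=0,\\
\rho(p)g=g\rho(p)^T & \text{if } n\ge1,\\
\rho(p*q)g=\rho(q)\rho(p)g\quad & \text{if } n\ge3 \text{ is odd},\\
\rho(p)\rho(q)g=0 & \text{if } n\ge5 \text{ is odd}.
\end{array} \]
\end{Le}

\begin{pf}
The differences $\Lambda_i-\Lambda_j$ kill $b$. By (\ref{inv}), Lemma
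\ref{cancel}(a) and induction on $k$, they kill the symbol of each $P_k$. On
these symbols $\Delta$ therefore acts as $\Lambda_1\sum\xi_i^3$. For three
arguments this is $3\xi_1\xi_2\xi_3\Lambda_1$, and setting $\xi_1=0$ in
(\ref{basic}) proves (a).

In (b), regard $\pi$ as a matrix $\pi(\xi_1,\xi_2;p)$. Then (\ref{basic}) reads
\[ \xi_1\xi_2\xi_3\,\Lambda\pi
=-2\xi_1\xi_2^n\,\rho(p)g-2\xi_2(-\xi_1)^n\,g\rho(p)^T . \]
For $n=0$ we have $\pi=0$, which gives the first claim. Setting $\xi_3=0$
gives the second. For odd $n\ge3$ it follows that
\[ \pi(\xi_1,\xi_2;p)
=2\,\frac{\xi_2^{n-1}-\xi_1^{n-1}}{\xi_1+\xi_2}\,\Lambda^{-1}\rho(p)g . \]
Let $\pi_2$ be the symbol of $P_2''[p_3,q_4]$. Since
$F'=\Lambda\p^3+6\p\circ\rho(u)$, the terms of degree $2$ in (\ref{inv}) are
\begin{align*}
&(\xi_1^3+\dots+\xi_4^3)\Lambda\pi_2+6(\xi_3+\xi_4)\,\pi(\xi_1,\xi_2;p*q)\\
&\quad=-6\xi_1\bigl(\rho(p)\pi(\xi_1+\xi_3,\xi_2;q)
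+\rho(q)\pi(\xi_1+\xi_4,\xi_2;p)\bigr)\\
&\qquad-6\xi_2\bigl(\pi(\xi_1,\xi_2+\xi_3;q)\rho(p)^T
+\pi(\xi_1,\xi_2+\xi_4;p)\rho(q)^T\bigr).
\end{align*}
At $\xi_3=-\xi_1$, $\xi_4=-\xi_2$ the unknown $\pi_2$ drops out, and we are
left with
\[ (\xi_2^{n-1}-\xi_1^{n-1})\bigl(\rho(p*q)-\rho(q)\rho(p)\bigr)g
=\xi_1\xi_2(\xi_2^{n-3}-\xi_1^{n-3})\,\rho(p)\rho(q)g . \]
Setting $\xi_1=0$ gives the third claim, and the fourth follows.
\end{pf}

\begin{thm}\label{main}
Let the system (\ref{sys}) be perfect or have central dispersion. Then the
following are equivalent:
\begin{itemize}
\item[\rm(i)] it has regular Hamiltonian operators of two different weights;
\item[\rm(ii)] it is of Frobenius type.
\end{itemize}
If the system is indecomposable, they are also equivalent to:
\begin{itemize}
\item[\rm(iii)] it is bi-Hamiltonian.
\end{itemize}
In the perfect case the algebra in {\rm(ii)} has a unit, and the system is
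\begin{equation}\label{fkdv}
u_t=c*u_{xxx}+6\,u*u_x
\end{equation}
with an invertible element $c$.
\end{thm}

\begin{pf}
The implication (iii)$\Rightarrow$(i) is Theorem \ref{reduce}.

Assume (i), with weights $n<m$. If $B=0$, then (ii) holds, since every real
matrix is self-adjoint for some nondegenerate symmetric form \cite{TZ}. Let
$B\ne0$, and write $L_pq=B(p,q)$ and $R_pq=B(q,p)$. For a regular operator of
weight $1$ we have $\pi=0$, and (\ref{basic}) at $\xi_1=0$ shows that $B$ is
symmetric. For a regular operator $g$ of weight $0$, (\ref{basic}) reads
\begin{equation}\label{zero}
(\xi_2L_p+\xi_3R_p)\,g=-g\,(\xi_1L_p+\xi_3R_p)^T .
\end{equation}
If $B$ is symmetric, the two sides are multiples of $\xi_1$ and of $\xi_2$,
and so $B=0$. Thus the weights $0$ and $1$ do not occur together. By Theorem
\ref{order}(a), the weight $2$ does not occur at all. Hence $m\ge3$.

Suppose that the system is perfect. By Theorem \ref{order}, $m=3$ and $B$ is
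given by (\ref{three}), where $(V,\cdot)$ has a unit $e$. If $n=0$,
multiplying (\ref{zero}) by $g^{-1}$ and taking traces gives
$2\tr R_p-\tr L_p=0$. By (\ref{three}), the left side is six times the trace
of multiplication by $\Lambda p$, which is $6N$ when $\Lambda p=e$. So $n=1$,
and $B$ is symmetric. This means $p\cdot\Lambda q=q\cdot\Lambda p$, whence
$\Lambda q=(\Lambda e)\cdot q$. Therefore (ii) holds with
$p*q=\Lambda(p\cdot q)$ and the same form $\eta$. The product $*$ has the unit
$\Lambda^{-1}e$, and $\Lambda q=e*q$. This gives (\ref{fkdv}).

Suppose instead that the dispersion is central. Apply Lemma \ref{central} to
the operator of weight $m$, with leading coefficient $g$, and put
$\eta=g^{-1}$. The product $*=B/6$ is commutative, and $\Lambda$ and all
$\rho(p)$ are self-adjoint for $\eta$. If $m$ were even, $\eta(p*q,r)$ would
be symmetric in $p,q$ and skew-symmetric in $q,r$, hence zero. So $m$ is odd,
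$\eta$ is symmetric, and the third claim of Lemma \ref{central}(b) is
associativity. This proves (ii).

Finally we recall why (ii) implies (i) and (iii). The operators
\begin{equation}\label{pair}
J=\p\,\eta^{-1},\qquad
M=\bigl(\Lambda\p^3+4\rho(u)\p+2\rho(u_x)\bigr)\eta^{-1}
\end{equation}
form a Hamiltonian pair, because $\eta$ and $\eta(\Lambda\,\cdot,\cdot)$ are
invariant symmetric forms on a commutative associative algebra (\cite{BN};
see also \cite[Fact 5]{BKM}). The gradients of the scalar KdV hierarchy
satisfy $G_0=u$ and $\p G_{j+1}=(c\p^3+4u\p+2u_x)G_j$. They are polynomials
in $c,u,u_x,\dots$ which vanish for $u\equiv0$. Replace $c$ by $\Lambda$ and
products by $*$. The recursion remains valid, and $\eta G_j$ is a gradient
because all the forms $\eta(\Lambda^ip_1*\dots*p_{r-1},p_r)$ are symmetric.
So (\ref{chain}) holds. The $K_j$ have linear parts
$\Lambda^{j+1}\p^{2j+3}u$ and are therefore independent.
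\end{pf}

Changing the form $\eta$ is known to give further Hamiltonian operators of
(\ref{fkdv}) \cite{Zuo}. Their linear combinations exhaust the list.

\begin{thm}\label{all}
The local Hamiltonian operators of (\ref{fkdv}) are exactly the operators
$\rho(a)J+\rho(\bar a)M$ with $a,\bar a\in V$, where $J,M$ are given by
(\ref{pair}). They form a space of dimension $2N$.
\end{thm}

\begin{pf}
These operators are skew-symmetric, and they satisfy (\ref{inv}) because
$\rho(a)$ commutes with $F'$. By Lemma \ref{poly}(b) they are Hamiltonian.
Conversely, consider a homogeneous operator of weight $n$. As there is a unit,
Lemma \ref{central}(b) gives $g=0$ for $n=0$ and for odd $n\ge5$. For $n\ge1$
it shows that $g\eta$ commutes with all multiplications, so
$g=\rho(a)\eta^{-1}$ for some $a$. This matrix is symmetric, so it vanishes
for even $n$ by (\ref{deg0}). Only $n=1,3$ remain, and $g$ determines the
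operator by Lemma \ref{poly}(a).
\end{pf}

For operators with invertible leading coefficients, even the quadratic form
of the nonlinearity is a consequence.

\begin{thm}\label{general}
Let $\det\Lambda\ne0$, and let $C(u)$ be a smooth matrix function. Suppose
that no nontrivial linear combination of the equations
\[ u_t=F=\Lambda u_{xxx}+C(u)u_x \]
is linear. If this system has two Hamiltonian operators of different orders
with invertible leading coefficients, then a constant shift of $u$ brings it
to the form (\ref{fkdv}).
\end{thm}

\begin{pf}
Let $P$ be one of the operators, of order $n$ and with leading coefficient $g$.
As in Lemma \ref{poly}, differentiating (\ref{inv}) once gives $d_1\le n-2$,
so $g$ is constant. The terms of order $n+1$ give (\ref{basic}) at each
point, with $g\xi^n$ in place of $P_0$ and with $B(p,q)=C'(u)[p]q$. If the two
orders were $0$ and $1$, we would get $B=0$ as in the proof of Theorem
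\ref{main}, contrary to the hypothesis. So we may take $n\ge2$.

Differentiate (\ref{inv}) twice. The terms containing $P'$ have order at most
$n-1$, and those containing $F'''$ have order at most $n+1$. Hence
$d_2\le n-2$, and the terms of order $n+1$ give
$\Delta\sigma=\xi_2^nl_1-\xi_1^nl_2$. Here $\sigma$ is the part of order $n-2$
of $P''$, the linear symbol $l_1$ is the first-order part of
$\langle\alpha_1,F'''[g\alpha_2,p_3,q_4]\rangle$, and $l_2$ arises from it by
exchanging $1$ and $2$. After $\xi_4$ is eliminated, the right side has degree
at most one in $\xi_3$, whereas each eigenvalue of $\Delta$ contains
$-3\lambda_4(\xi_1+\xi_2)\xi_3^2$. Passing to an eigenvector as in Lemma
\ref{cancel}, we find $\sigma=0$. Then $l_1=0$, which means $C''=0$.

Thus $C(u)=E+B(u,\cdot)$ with a constant matrix $E$, the system (\ref{sys})
with this $B$ is perfect, and (\ref{drop}) holds. Both operators are
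polynomial, of weight at most their order, and their components of top weight
are regular Hamiltonian operators of (\ref{sys}). By Theorems \ref{main} and
\ref{all}, (\ref{sys}) is (\ref{fkdv}), and one of the operators has top
component $\rho(a)M$ with $a$ invertible. For this component
$\pi=2(\xi_2-\xi_1)\rho(a*p)\eta^{-1}$. Let $h\p$ be the component of weight
$1$ of the same operator, and let $E_i$ act on symbols as $\Lambda_i$ does.
The terms of degree $1$ and weight $4$ in (\ref{inv}) are
\[ (\xi_1E_1+\xi_2E_2+\xi_3E_3)\pi
=\xi_2\,b(\alpha_1,h\alpha_2,p_3)-\xi_1\,b(\alpha_2,h\alpha_1,p_3). \]
At $\xi_1=0$ the right side vanishes, since $B$ is symmetric. Hence
$(Ep)*q=p*(\eta^{-1}E^T\eta\,q)$. Taking for $q$ the unit, we see that $E$ is a
multiplication, and a shift of $u$ removes it.
\end{pf}

\noindent{\bf Example 1:} Let $*$ be a Jordan product. The Jordan KdV system
$u_t=u_{xxx}+6\,u*u_x$ \cite{Svinolupov} has central dispersion. By Theorem
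\ref{main}, an indecomposable one is bi-Hamiltonian exactly when $*$ is
associative and has a nondegenerate invariant symmetric form.

More can be said if the algebra is simple and not associative. It has a unit,
so Lemma \ref{central}(b) excludes weight $0$. For $n\ge1$ the same lemma
shows that the image of $g$ is an ideal, so every nonzero homogeneous operator
is regular. As in the proof of Theorem \ref{main}, even weights and odd
weights $n\ge3$ are impossible. All local Hamiltonian operators thus have the
form $g\p$. In particular, the matrix KdV equation
$U_t=U_{xxx}+3UU_x+3U_xU$, for real matrices of size at least two, has only
one local Hamiltonian operator up to a constant factor.

\medskip
\noindent{\bf Example 2:} The first hypothesis of Theorem \ref{main} cannot be
dropped. Let $u=(w,v,y,z)^T$, and consider
\begin{equation}\label{exotic}
\begin{aligned}
w_t&=w_{xxx}, & y_t&=y_{xxx}-6wv_x,\\
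v_t&=-2v_{xxx},\qquad & z_t&=-2z_{xxx}+6ww_x .
\end{aligned}
\end{equation}
Put $\eta(u,\bar u)=w\bar y+y\bar w+v\bar z+z\bar v$ and
$u\cdot\bar u=(0,0,w\bar v+v\bar w,w\bar w)^T$. This product is commutative
and associative, and $\eta$ is invariant. Let $M$ be the operator in
(\ref{three}) with $g=\eta^{-1}$, and let
$J\gamma=(\gamma_y,\gamma_z,-\gamma_w,-\gamma_v)^T$. The right side of
(\ref{exotic}) equals $M\,\delta\tilde H_0/\delta u=J\,\delta\tilde H_1/\delta u$,
where
\[ \tilde H_0=\int(wy-2vz)\,dx,\qquad
\tilde H_1=\int(yw_{xxx}-2zv_{xxx}+3w^2v_x)\,dx . \]
By Lemma \ref{poly}(b), $J,M$ is a Hamiltonian pair. As $J$ is an invertible
matrix, Magri's theorem \cite[Theorem 7.24]{Olver} yields a hierarchy
(\ref{chain}), in which $K_j$ has a linear part of order $3j+3$. But $B$ is
not symmetric, so the system is not of Frobenius type.

It is also indecomposable. In any splitting, one summand contains a vector
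$p=e_w+\kappa e_y$, and hence $B(p,p)=6e_z$ and $B(p,e_v)=-6e_y$. The other
summand is killed by $B(p,\cdot)$, so it lies in the span of $e_y,e_z$ and is
zero.

\section{Concluding remarks}

For indecomposable coupled KdV systems with invertible dispersion which are
perfect or have central dispersion, a local bi-Hamiltonian hierarchy always
comes from a commutative associative algebra. The cyclic systems of \cite{MP}
correspond to the group algebra of a cyclic group. When their dispersion
matrix is invertible, Theorem \ref{all} lists all their local Hamiltonian
operators.

Both locality and the invertibility of $\Lambda$ are essential. Jordan KdV
systems such as the matrix KdV equation do have a second Hamiltonian
structure, but a nonlocal one \cite{OS,DKV}; Example 1 shows that no other
choice avoids this. Ito's system
\[ u_t=u_{xxx}+3uu_x+vv_x,\qquad v_t=(uv)_x \]
has a singular dispersion matrix. It is perfect, indecomposable and
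bi-Hamiltonian \cite{Ito,AF}, and its product is not associative.

Two cases remain unclassified. One is that of singular $\Lambda$, which
includes the systems of Antonowicz and Fordy \cite{AF}. The other consists of
systems that are not perfect and do not have central dispersion. Theorems
\ref{reduce} and \ref{order} still apply to the latter. We do not know whether
all the indecomposable bi-Hamiltonian ones are triangular, as (\ref{exotic}) is.

\end{document}
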